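\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\emb}{\mathrm{emb}}

\title{Counting cliques in hypergraphs without\\ complete degenerate subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex(n,K^{(r)}_m,K^{(r)}_{s_1,\dots,s_{r-1},t})$ be the largest number of $m$-vertex cliques in an
$r$-uniform hypergraph on $n$ vertices that avoids the complete $r$-partite hypergraph with parts of sizes
$s_1,\dots,s_{r-1},t$, and let $S=s_1\cdots s_{r-1}$. Ma, Yuan and Zhang proved that this number is
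$\Omega\big(n^{m-\binom mr/S}\big)$ for large $t$. They asked whether their bound is tight, expecting that it is.
We show that its exponent can be increased for every $m>r\ge 3$ and every choice of $s_1,\dots,s_{r-1}$.
We also find the correct exponent asymptotically. For fixed $m-r$ and large $t$ it is
$$m-\big(\theta^{m-r}+o(1)\big)\binom mr\frac1S,\qquad\text{where}\quad
\theta=1-\frac1{r-1}\sum_{i=1}^{r-1}\frac1{s_i}$$
and the error term tends to zero when either $r$ or $\min_i s_i$ grows.
The lower bounds come from two random constructions in which the edges of a clique are dependent,
while those of the forbidden hypergraph are almost independent.
We also prove an upper bound for the number of copies of an arbitrary hypergraph.
\end{abstract}

\section{Introduction}
We refer to $r$-uniform hypergraphs as {\it $r$-graphs}. For $r$-graphs $H$ and $F$, the
{\it generalized Tur\'an number} $ex(n,H,F)$ is the largest number of copies of $H$ that an $r$-graph on $n$
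vertices can have without containing $F$. Counting single edges gives the ordinary Tur\'an number $ex(n,F)$.
In this paper $F$ is a complete degenerate, that is, complete $r$-partite, $r$-graph.
For a sequence $\s=(s_1,\dots,s_{r-1})$ of positive integers, we write
$K_{\s,t}=K^{(r)}_{s_1,\dots,s_{r-1},t}$ for the one with parts of sizes $s_1,\dots,s_{r-1},t$, and we put
$S=s_1s_2\cdots s_{r-1}$. The complete $r$-graph on $m$ vertices is denoted by $K_m^{(r)}$.

For graphs, the bound $ex(n,K_{s,t})=O(n^{2-1/s})$ of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} is attained
for large $t$ by norm graphs \cite{KRS,ARS} and by Bukh's random algebraic graphs \cite{B,B2}.
Alon and Shikhelman \cite{AS} extended the upper bound from edges to cliques: if $t\ge s\ge m-1$, then
\begin{equation}\label{equ:AS}
ex(n,K_m,K_{s,t})=O\left(n^{m-\binom m2/s}\right).
\end{equation}
This too is tight for large $t$ \cite{AS,MYZ}. In this range, therefore, the maximum number of cliques has the
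same order as in a random graph of the extremal density $n^{-1/s}$.

For hypergraphs, Erd\H{o}s \cite{Er64} showed that $ex(n,K_{\s,t})=O(n^{r-1/S})$, and Mubayi \cite{Mu}
conjectured that this is the right order whenever $t\ge\max_i s_i$. Ma, Yuan and Zhang \cite{MYZ}, and
independently Verstra\"ete (see \cite{MYZ}), confirmed the conjecture for large $t$.
The dependence on $t$ was determined in \cite{XZG}, and the required size of $t$ was studied in
\cite{PZ,Mu2,CLY}. For the box problem, where all parts have size two, see \cite{CPZ} and the recent solution
of the case $r=3$ by Menezes \cite{Men}. The lower bound in \cite{MYZ} applies to every $r$-graph $H$:
if $H$ has $v$ vertices and $e$ edges and $t$ is large, then
\begin{equation}\label{equ:MYZ}
ex(n,H,K_{\s,t})=\Omega\left(n^{v-e/S}\right).
\end{equation}
Once more this is the count in a random hypergraph of the extremal density. Its graph case supplies the lower
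bound in the proof, by Janzer, Longbrake and Yepremyan \cite{JLY}, that every graph with an edge has infinitely
many realizable exponents. Ma, Yuan and Zhang matched \eqref{equ:MYZ} for small complete $r$-partite $H$.
They closed their paper by asking whether it is tight when $H$ is a clique, and they expected a positive
answer. We are not aware of any progress on this question for $m>r\ge3$.

We first show that the answer is negative for all such parameters.

\begin{theorem}\label{thm:never}
Let $r\ge3$, and let $H$ be an $r$-graph with $v$ vertices and $e$ edges in which some $r+1$ vertices span at
least four edges. For any positive integers $s_1,\dots,s_{r-1}$ there are $\delta,c>0$ such that, for all
$t\ge c$,
$$ex(n,H,K_{\s,t})=\Omega\left(n^{v-e/S+\delta}\right).$$
In particular, \eqref{equ:MYZ} is not tight for any clique $K_m^{(r)}$ with $m>r\ge3$.
\end{theorem}

\noindent Both $1/\delta$ and $c$ are bounded by polynomials in $e$, $r$ and $S$. The number four cannot be
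lowered; see the remark that closes Section 3.

Our second result identifies the factor by which the term $\binom mr/S$ in the predicted exponent has to be
corrected.

\begin{theorem}\label{thm:asym}
For every integer $h\ge1$ and every $\xi>0$ there is a constant $C$ with the following property.
Let $r\ge2$ and $m=r+h$, let $s_1,\dots,s_{r-1}$ be positive integers, and put
$\theta=1-\frac1{r-1}\sum_{i}\frac1{s_i}$. If $r\ge C$ or $\min_i s_i\ge C$, then for every sufficiently large
$t$ and all $n$ large in terms of the other parameters,
$$n^{m-(\theta^h+\xi)\binom mr/S}\ \le\ ex(n,K_m^{(r)},K_{\s,t})\ \le\ n^{m-(\theta^h-\xi)\binom mr/S}.$$
\end{theorem}

\noindent For instance, when $K^{(r)}_{2,\dots,2,t}$ is forbidden and $r$ is large, the correction factor is
close to $2^{-h}$.

The lower bound in Theorem \ref{thm:asym} is a consequence of the next result. For $0\le j\le r-1$, let $S_j$
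be the number of elements of $[s_1]\times\dots\times[s_{r-1}]$ that have at least $j$ coordinates equal to $1$.

\begin{theorem}\label{thm:lower}
Let $m\ge r\ge2$ and $0\le j\le r-1$. For any positive integers $s_1,\dots,s_{r-1}$ and all sufficiently
large $t$,
$$ex(n,K_m^{(r)},K_{\s,t})=\Omega\left(n^{m-\binom{m-j}{r-j}/S_j}\right).$$
\end{theorem}

\noindent The case $j=0$ is \eqref{equ:MYZ} for cliques. The case $j=r-2$ gives the exact order of magnitude
for the hypergraphs $K^{(r)}_{1,\dots,1,s,t}$ considered by Mubayi \cite{Mu}.

\begin{coro}\label{cor:exact}
If $m\ge r\ge2$, $s\ge m-r+1$ and $t$ is sufficiently large, then
$$ex(n,K_m^{(r)},K^{(r)}_{1,\dots,1,s,t})=\Theta\left(n^{m-\binom{m-r+2}{2}/s}\right).$$
\end{coro}

Our method for the upper bound is not restricted to cliques.

\begin{theorem}\label{thm:upper}
Let $H$ be any $r$-graph with $v\ge r$ vertices and $e$ edges, and let $s_1,\dots,s_{r-1}\ge s\ge2$.
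For every $t$,
$$ex(n,H,K_{\s,t})=O\left(n^{v-(1-1/s)^{v-r}e/S}\right).$$
\end{theorem}

\noindent So for every fixed $H$, the term $e/S$ in \eqref{equ:MYZ} is correct up to a factor $1-O(1/s)$.
By Theorem \ref{thm:asym}, the factor $(1-1/s)^{v-r}$ cannot be replaced by any larger function of $s$ and
$v-r$.

The proofs draw on several earlier ideas. Theorem \ref{thm:lower} uses the random algebraic method as developed
in \cite{B,BC,MYZ}. The new step is to make the equations of different edges linearly dependent, by means of an
exterior algebra construction that goes back to Lov\'asz \cite{Lov} and Kalai \cite{Kal}.
Theorem \ref{thm:never} starts from the $3$-graph formed by the triples that span an even number of edges of a
random graph, a classical type of example in hypergraph quasirandomness (see \cite{CG}).
We keep only a weak bias towards this structure and amplify it over many independent coordinates.
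Conlon, Lee and Sidorenko \cite{CLS} amplified small perturbations by tensor powers in a similar spirit, to
bound Tur\'an numbers of non-Sidorenko hypergraphs. For the upper bounds we use induction through common links,
as in \cite{Er64,MYZ}, and add an application of H\"older's inequality that takes account of the edges outside
the link.

Section 2 contains the two constructions. Section 3 contains the upper bounds and the deductions of Theorem
\ref{thm:asym} and Corollary \ref{cor:exact}, and Section 4 describes what remains open.
We use $[k]$ for $\{1,\dots,k\}$ and $\binom Vk$ for the collection of $k$-element subsets of $V$.
Logarithms are natural, and implied constants may depend on all parameters except the number of vertices and the
size of the field.

\section{Lower bounds}
Put $\sigma=s_1+\dots+s_{r-1}$. Each construction is a random $r$-graph $G$ on at most $n$ vertices, and each
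proof ends with the same observation. Suppose that each of $X$ prescribed copies of $H$ appears in $G$ with
probability at least $p$, and that $G$ contains $K_{\s,t}$ with probability at most $p/2$.
Then for each of these copies, the probability that it appears and $G$ is $K_{\s,t}$-free is at least $p/2$.
Taking expectations gives
\begin{equation}\label{equ:finish}
ex(n,H,K_{\s,t})\ge Xp/2.
\end{equation}

\subsection{Random polynomials}
Fix $m,r,j$ and $\s$ as in Theorem \ref{thm:lower}, and set
$$b=S_j,\qquad \rho=\binom{m-j}{r-j},\qquad k=b\sigma+\rho+1,\qquad \Delta=2^rbk.$$
Let $q>m$ be a large prime. We need a matrix of small rank with the same support as an inclusion matrix.

\begin{lemma}\label{lem:matrix}
There is a matrix $(c_{J,I})$ of rank $\rho$ over $\F_q$, with rows indexed by $J\in\binom{[m]}r$ and columns
by $I\in\binom{[m]}{r-j}$, such that $c_{J,I}\ne0$ if and only if $I\subseteq J$.
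\end{lemma}

\begin{proof}
The vectors $z_a=(1^{a-1},2^{a-1},\dots,m^{a-1})$, $a\in[m]$, form a basis of $\F_q^m$.
Let $\omega=z_1\wedge\dots\wedge z_j$, with $\omega=1$ if $j=0$. Take the matrix, in the standard bases, of the
map $y\mapsto\omega\wedge y$ from $\bigwedge^{r-j}\F_q^m$ to $\bigwedge^r\F_q^m$.
Its entry $c_{J,I}$ vanishes unless $I\subseteq J$, and in that case it equals, up to sign, the Vandermonde
determinant of $J\setminus I$, which is nonzero. To find the rank, use the bases formed by wedge products of the
$z_a$. A product of $r-j$ distinct $z_a$'s is sent to zero if it involves one of $z_1,\dots,z_j$.
The other $\rho$ products are sent to distinct basis vectors.
\end{proof}

The vertex set of $G$ is $[m]\times\F_q^b$, and the {\it class} of a vertex $(i,x)$ is $i$.
Call a set $U$ of vertices {\it rainbow} if its vertices have distinct classes, and write $\pi(U)$ for the set
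of these classes. For each $I\in\binom{[m]}{r-j}$, independently choose a uniformly random polynomial $P_I$ over
$\F_q$ in $(r-j)b$ variables and of total degree at most $\Delta$.
To a rainbow $(r-j)$-set $U=\{(i,x_i):i\in I\}$ assign the value $y_U=P_I\big((x_i)_{i\in I}\big)$.
The edges of $G$ are the rainbow $r$-sets $f$ for which
$$g_f:=\sum_{U\in\binom f{r-j}}c_{\pi(f),\pi(U)}\,y_U=0.$$

Any $\Delta$ of the values $y_U$ are independent and uniform. Indeed, given at most $\Delta$ distinct points and
a chosen one among them, a product of fewer than $\Delta$ affine functions vanishes at all but the chosen point.
Evaluation at these points is therefore a surjective linear map on the polynomials of degree at most $\Delta$.

Now fix disjoint vertex sets $A_1,\dots,A_{r-1}$ with $|A_\ell|=s_\ell$, and mark one vertex in each of them.
Let $\cT$ consist of the $(r-1)$-sets that have one vertex in every $A_\ell$ and contain at least $j$ marked
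vertices, so that $|\cT|=b$. Say that a class $i$ is {\it admissible} if every member of $\cT$ is rainbow and
has no vertex of class $i$. For an admissible class $i$, let $W$ be the set of vertices $w$ of class $i$ such
that $T\cup\{w\}$ is an edge for all $T\in\cT$. The next lemma says that the dependencies created by Lemma
\ref{lem:matrix} do not affect these edges.

\begin{lemma}\label{lem:indep}
If $1\le a\le k$ and $w_1,\dots,w_a$ are distinct vertices of the admissible class $i$, then
$\pr[w_1,\dots,w_a\in W]=q^{-ab}$.
\end{lemma}

\begin{proof}
The $ab$ expressions $g_{T\cup\{w\}}$, with $T\in\cT$ and $w\in\{w_1,\dots,w_a\}$, are linear forms in at most
$\Delta$ of the variables $y_U$. It is enough to show that these forms are linearly independent.

Let $B(T)$ be the set of unmarked vertices of $T$. It determines $T$, and $|B(T)|\le r-1-j$.
In a nontrivial linear combination of the forms, choose a pair $(T,w)$ with nonzero coefficient for which
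$|B(T)|$ is largest. Choose an $(r-j)$-set $U$ with $B(T)\cup\{w\}\subseteq U\subseteq T\cup\{w\}$.
The variable $y_U$ occurs in $g_{T\cup\{w\}}$ with a nonzero coefficient.
Suppose that it occurs in $g_{T'\cup\{w'\}}$, where $(T',w')$ also has a nonzero coefficient in the
combination. Then $U\subseteq T'\cup\{w'\}$. Since $T'$ has no vertex of class $i$, we get $w'=w$ and
$B(T)\subseteq B(T')$, and maximality gives $T'=T$. So $y_U$ does not cancel, and the combination is not zero.
\end{proof}

We also use the following consequence of the Lang--Weil bound.

\begin{lemma}[{\cite[Lemma 5]{B}}]\label{lem:LW}
Given $b$ and $\Delta$, there is an integer $c$ such that, for all sufficiently large $q$, any $b$ polynomials
of degree at most $\Delta$ on $\F_q^b$ have either fewer than $c$ or at least $q/2$ common zeros in $\F_q^b$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
There are $q^{bm}$ rainbow $m$-sets. The values $y_U$ on the subsets of one of them come from different
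polynomials, so they form a uniformly random vector. The $m$-set spans a clique exactly when this vector lies in
the kernel of $(c_{J,I})$, which happens with probability $q^{-\rho}$.

Consider sets $A_1,\dots,A_{r-1}$ and an admissible class as above. This class contains $O(q^{ab})$ sequences
of $k$ vertices with exactly $a$ distinct entries, so $\E[|W|^k]=O(1)$ by Lemma \ref{lem:indep}.
Also, $W$ is the set of common zeros of $b$ polynomials of degree at most $\Delta$ on $\F_q^b$.
Lemma \ref{lem:LW} and Markov's inequality give
$$\pr[|W|\ge c]=\pr[|W|\ge q/2]=O(q^{-k}).$$
There are $O(q^{b\sigma})$ choices of the sets, the marked vertices and the class. Hence the probability that
$|W|\ge c$ for some choice is $O(q^{-\rho-1})$.

Let $t\ge mc$. If $G$ contains $K_{\s,t}$, then $c$ vertices of its last part have the same class.
This class is admissible for the first $r-1$ parts, because all edges are rainbow, and the corresponding set $W$
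has at least $c$ elements. So $G$ contains $K_{\s,t}$ with probability $O(q^{-\rho-1})$.
Given a large $n$, take the largest prime $q$ with $mq^b\le n$. Then $q=\Theta(n^{1/b})$, and
\eqref{equ:finish} yields $ex(n,K_m^{(r)},K_{\s,t})\ge q^{bm-\rho}/2=\Omega(n^{m-\rho/b})$.
\end{proof}

\subsection{Random signs}
When $r$ and $m$ are fixed and all $s_i$ are large, $S_1$ is much smaller than $S$, and Theorem
\ref{thm:lower} does not improve on \eqref{equ:MYZ}. For Theorem \ref{thm:never} we replace exact equations by
a small bias $\eps$. The hypergraph $H$ will have four dependent edges, which gives a gain of order $\eps^4$.
A dependency in an $r$-partite hypergraph needs at least eight edges.

Let $H$ be as in Theorem \ref{thm:never}. Choose an $(r+1)$-set $R\subseteq V(H)$ and distinct
$a_1,a_2,a_3,a_4\in R$ such that every $R\setminus\{a_i\}$ is an edge.
Partition an $n$-set $V$ into classes $V_x$, $x\in V(H)$, each of size at least $\lfloor n/v\rfloor$.
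The vertices of $V_{a_1}\cup\dots\cup V_{a_4}$ are called {\it active}.
An $r$-set is {\it special} if, for some $i\in[4]$, it has one vertex in each $V_x$ with
$x\in R\setminus\{a_i\}$. A special set has exactly three active vertices.

Take independent uniform signs $u_T\in\{-1,1\}$, one for every $T\in\binom V{r-1}\cup\binom Vr$.
For $f\in\binom Vr$ define
$$\phi_f=\begin{cases}\displaystyle\prod_{x\in f,\ x\text{ active}}u_{f\setminus\{x\}}&\text{if $f$ is special},\\[3ex]
u_f&\text{otherwise}.\end{cases}$$
Fix $0<\eps\le\min\{1/10,1/S\}$, and let $\phi^1,\dots,\phi^N$ be independent copies of the whole system
$(\phi_f)$. The edges of $G$ are the $r$-sets $f$ with
$$\phi^1_f+\dots+\phi^N_f\ge\eps N.$$
We choose $\eps$ and $N$ at the end. Write
$$\kappa=\frac{1+\eps}2\log(1+\eps)+\frac{1-\eps}2\log(1-\eps)=\sum_{i\ge1}\frac{\eps^{2i}}{2i(2i-1)},$$
so that $\eps^2/2\le\kappa\le\eps^2$. A choice of one vertex from each $V_x$ determines a copy of $H$ in the
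complete $r$-graph on $V$, which we call {\it canonical}.

\begin{lemma}\label{lem:H}
For large $N$, each canonical copy of $H$ lies in $G$ with probability at least
$\exp\big(-N(e\kappa-\eps^4/2)\big)$.
\end{lemma}

\begin{proof}
We use the standard estimate for multinomial probabilities \cite[Theorem 11.1.4]{CT}.
Let $\nu$ be a distribution on a finite set $\Gamma$ whose masses are multiples of $1/N$.
Then $N$ independent uniform samples from $\Gamma$ have empirical distribution $\nu$ with probability at least
$$(N+1)^{-|\Gamma|}\exp(-ND(\nu)),\qquad\text{where }
D(\nu)=\sum_{y\in\Gamma}\nu(y)\log\big(|\Gamma|\nu(y)\big).$$

The copy has $e-4$ edges that are not special. They appear independently of each other and of the special
edges. By the estimate with $\Gamma=\{-1,1\}$, each appears with probability at least $\exp(-N\kappa-o(N))$.

Identify the copy with $H$. The signs of its four special edges are
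$y_i=\prod_{\ell\in[4]\setminus\{i\}}u_{R\setminus\{a_i,a_\ell\}}$ for $i\in[4]$.
Each factor occurs in exactly two of them, so $y_1y_2y_3y_4=1$.
Among $y_1,y_2,y_3$, only $y_i$ contains the factor $u_{R\setminus\{a_i,a_4\}}$. Hence $(y_1,\dots,y_4)$ is
uniform on the set $\Gamma$ of the eight sign vectors with product $1$.

As $\eps\le1/10$, the intermediate value theorem gives $\eta\in[0.99\eps,\eps]$ with
$(\eta+\eta^3)/(1+\eta^4)=\eps$. Put
$$\nu(y)=\frac1{8(1+\eta^4)}\prod_{i=1}^4(1+\eta y_i)\qquad(y\in\Gamma).$$
The only squarefree monomials with nonzero sum over $\Gamma$ are $1$ and $y_1y_2y_3y_4$.
It follows that $\nu$ is a probability distribution under which each $y_i$ has mean $\eps$. Therefore
$$D(\nu)=4\left(\frac{1+\eps}2\log(1+\eta)+\frac{1-\eps}2\log(1-\eta)\right)-\log(1+\eta^4).$$
The expression in brackets, as a function of $\eta$, has its maximum $\kappa$ at $\eta=\eps$.
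So $D(\nu)\le4\kappa-\log(1+\eta^4)\le4\kappa-0.9\eps^4$.
Round all masses of $\nu$ down to multiples of $1/N$, and move the excess to $(1,1,1,1)$.
This decreases none of the four means and changes $D(\nu)$ by $o(1)$.
Thus all four special edges appear with probability at least $\exp\big(-N(4\kappa-0.9\eps^4)-o(N)\big)$.
Multiplying the probabilities proves the lemma.
\end{proof}

To control dependencies in the forbidden hypergraph, we use an elementary and well-known fact.

\begin{lemma}\label{lem:cube}
Let $F$ be a nonempty set of edges of an $r$-partite $r$-graph. Suppose that every $f\in F$ has at least $d$
vertices $x$ such that $f\setminus\{x\}$ lies in another member of $F$. Then $|F|\ge2^d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $d\ge1$, then $F$ has two members, so it covers two
distinct vertices $z,z'$ of some part. The members of $F$ containing $z$ and those containing $z'$ form two
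disjoint nonempty families, each of which satisfies the hypothesis with $d-1$.
\end{proof}

\begin{lemma}\label{lem:K}
Any given copy of $K_{\s,t}$ in the complete $r$-graph on $V$ lies in $G$ with probability at most
$\exp\big(-N(St\kappa-t^2(S\eps)^8)\big)$.
\end{lemma}

\begin{proof}
Let the copy have parts $A_1,\dots,A_r$, where $|A_r|=t$, and edge set $K$.
The product $\prod_{\ell=1}^N(1+\eps\phi_f^\ell)$ is always positive, and it is at least $\exp(N\kappa)$ when
$f$ is an edge of $G$. Markov's inequality shows that
\begin{equation}\label{equ:markov}
\pr[K\subseteq E(G)]\le\exp(-NSt\kappa)\cdot\Xi^N,\qquad\text{where }
\Xi=\E\Big[\prod_{f\in K}(1+\eps\phi_f)\Big].
\end{equation}

For $w\in A_r$, let $K_w$ be the set of the $S$ edges of $K$ through $w$.
Condition on all signs $u_T$ with $T\subseteq A_1\cup\dots\cup A_{r-1}$, and let $Z_w>0$ be the conditional
expectation of $\prod_{f\in K_w}(1+\eps\phi_f)$. For different $w$ these products involve disjoint sets of the
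remaining signs, so $\Xi=\E[\prod_wZ_w]$.

For $F\subseteq K_w$, write $\phi_F=\prod_{f\in F}\phi_f$ as a product of distinct signs $u_T$ by cancelling
squares. Call $F$ {\it closed} if no $u_T$ with $w\in T$ remains. Expanding the product gives
$$Z_w=\sum_{F\subseteq K_w,\ F\text{ closed}}\eps^{|F|}\phi_F.$$
Let $F$ be closed and nonempty. Every $f\in F$ is special, as otherwise the factor $u_f$ would remain.
So $f$ has at least two active vertices $x\ne w$. For each of them the factor $u_{f\setminus\{x\}}$ cancels,
which means that $f\setminus\{x\}$ lies in another member of $F$. By Lemma \ref{lem:cube}, $|F|\ge4$.
If moreover $\E[\phi_F]\ne0$, then all factors cancel. The same argument then applies to all three active
vertices of $f$, and $|F|\ge8$. Since $S\eps\le1$, we obtain
$$|Z_w-\E[Z_w]|\le\sum_{i\ge4}\frac{(S\eps)^i}{i!}\le(S\eps)^4
\qquad\text{and}\qquad
\E[Z_w]-1\le\sum_{i\ge8}\frac{(S\eps)^i}{i!}\le\frac{(S\eps)^8}2.$$

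The variable $Y=\sum_w(Z_w-\E[Z_w])$ has mean zero, and $|Y|\le B:=t(S\eps)^4$.
By convexity, $\E[\exp(Y)]\le\cosh B\le\exp(B^2/2)$. Using $0<Z_w\le\exp(Z_w-1)$, we conclude that
$$\Xi\le\exp\big(t(S\eps)^8/2\big)\cdot\E[\exp(Y)]\le\exp\big(t^2(S\eps)^8\big).$$
Substituting this in \eqref{equ:markov} gives the lemma.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:never}]
Set
$$M=256e^2(\sigma+e)S^7,\qquad\eps=M^{-1/2},\qquad\gamma=\frac1{4eM},\qquad c=8e(\sigma+e)M,\qquad
\delta=\frac1{4SM},$$
where $e$ is the number of edges of $H$, and let $N=\lceil(1+\gamma)\log n/(S\kappa)\rceil$.
It suffices to treat $t=c$. We have $\gamma t=2(\sigma+e)$ and, since $\kappa\ge\eps^2/2$,
$$\frac{t^2(S\eps)^8}{S\kappa}\le2t^2S^7\eps^6=\frac{\sigma+e}2.$$
By Lemma \ref{lem:K}, a given copy of $K_{\s,t}$ lies in $G$ with probability at most
$$n^{-(1+\gamma)(t-(\sigma+e)/2)}\le n^{-t-\gamma t+\sigma+e}=n^{-t-\sigma-e}.$$
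There are at most $n^{\sigma+t}$ such copies, so $G$ contains $K_{\s,t}$ with probability at most $n^{-e}$.

On the other hand, $\kappa\le\eps^2$ gives $e\kappa-\eps^4/2\le\kappa\big(e-\frac1{2M}\big)$, and
$(1+\gamma)\big(e-\frac1{2M}\big)\le e-\frac1{4M}$.
By Lemma \ref{lem:H}, each canonical copy of $H$ appears with probability $\Omega(n^{-e/S+\delta})$, which
exceeds $2n^{-e}$ for large $n$. There are at least $\lfloor n/v\rfloor^v$ canonical copies, and the theorem
follows from \eqref{equ:finish}.
\end{proof}

\section{Upper bounds}
Let $\emb(H,G)$ be the number of {\it embeddings} of $H$ in $G$, that is, injections $V(H)\to V(G)$ that send
edges to edges. Let $\emb(n,H,\s)$ be its maximum over all $K_{\s,t}$-free $r$-graphs $G$ on $n$ vertices, with
$t$ fixed throughout. Clearly $ex(n,H,K_{\s,t})\le\emb(n,H,\s)$.
To start our inductions we allow $r=1$. Then $\s$ is empty, $S=1$, and a $1$-graph is $K_{\s,t}$-free when it
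has fewer than $t$ edges. So a $1$-graph $H$ with $v$ vertices and $e$ edges satisfies
\begin{equation}\label{equ:base}
\emb(n,H,\s)=O(n^{v-e}).
\end{equation}
For $r\ge2$ put $\s'=(s_1,\dots,s_{r-2})$. For $w\in V(H)$, the {\it link} $H_w$ is the $(r-1)$-graph on
$V(H)\setminus\{w\}$ whose edges are the sets $T$ with $T\cup\{w\}\in E(H)$, and $H-w$ is the $r$-graph obtained
by deleting $w$ and its edges. The following lemma combines bounds for these two hypergraphs.

\begin{lemma}\label{lem:holder}
Let $r\ge2$, let $H$ be an $r$-graph on $v$ vertices, let $w\in V(H)$, and put $a=s_{r-1}$.
Suppose that $\alpha\ge0$ and $0\le\beta\le1$ satisfy
$$\emb(n,H-w,\s)=O(n^{v-1-\alpha})\qquad\text{and}\qquad\emb(n,H_w,\s')=O(n^{v-1-a\beta}).$$
Then $\emb(n,H,\s)=O\big(n^{v-(1-1/a)\alpha-\beta}\big)$.
\end{lemma}

\begin{proof}
Let $G$ be a $K_{\s,t}$-free $r$-graph on $n$ vertices. For an injection $z:V(H)\setminus\{w\}\to V(G)$, let
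$\tau(z)$ be the number of vertices $x$ outside the image of $z$ such that $z(T)\cup\{x\}\in E(G)$ for all
$T\in E(H_w)$. Then $\emb(H,G)$ is the sum of $\tau(z)$ over the embeddings $z$ of $H-w$.

We first bound the $a$-th moment of $\tau$ over {\it all} injections $z$.
For $A\in\binom{V(G)}a$, let $G_A$ be the $(r-1)$-graph on $V(G)$ formed by the sets $T$ with
$T\cup\{x\}\in E(G)$ for every $x\in A$. It is $K_{\s',t}$-free, since a copy of $K_{\s',t}$ in $G_A$ would
form a copy of $K_{\s,t}$ together with $A$. Double counting gives
$$\sum_z\binom{\tau(z)}a\le\sum_A\emb(H_w,G_A)=O\big(n^{v-1+a(1-\beta)}\big).$$
Every integer $\tau\ge0$ satisfies $\tau^a\le a^a\big(\binom\tau a+1\big)$. As there are at most $n^{v-1}$
injections and $\beta\le1$, it follows that $\sum_z\tau(z)^a=O(n^{v-1+a(1-\beta)})$.
Now H\"older's inequality yields
$$\emb(H,G)\le\emb(H-w,G)^{1-1/a}\Big(\sum_z\tau(z)^a\Big)^{1/a}
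=O\big(n^{(v-1-\alpha)(1-1/a)+(v-1)/a+1-\beta}\big),$$
and the last exponent equals $v-(1-1/a)\alpha-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\lambda=(1-1/s)^{v-r}$. We show that $\emb(n,H,\s)=O(n^{v-\lambda e/S})$ for all $v\ge r\ge1$, by
induction on $v$. For $r=1$ this follows from \eqref{equ:base}.

Let $r\ge2$, and let $w$ be any vertex, of degree $d$ say. The link $H_w$ has $v-1$ vertices and uniformity
$r-1$, so it has the same value of $\lambda$. By induction, the second hypothesis of Lemma \ref{lem:holder}
holds with $\beta=\lambda d/S$. Moreover
$$\beta\le\binom{v-1}{r-1}\left(\frac1s\right)^{r-1}\left(1-\frac1s\right)^{v-r}\le1,$$
because the middle expression is a binomial probability.
The first hypothesis holds with $\alpha=(1-1/s)^{v-1-r}(e-d)/S$. This follows by induction if $v>r$, and it is
trivial if $v=r$, since then $d=e$. As $s_{r-1}\ge s$, we have
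$(1-1/s_{r-1})\alpha+\beta\ge\lambda e/S$, and Lemma \ref{lem:holder} completes the induction.
\end{proof}

For cliques we can keep track of the individual part sizes. Put $\theta_i=1-1/s_i$, and let $Q_h(\s)$ be the
sum of all monomials of degree $h$ in $\theta_1,\dots,\theta_{r-1}$. In particular $Q_0(\s)=1$ and
$Q_{-1}(\s)=0$.

\begin{lemma}\label{lem:clique}
If $r\ge1$, $h\ge0$ and $m=r+h$, then $\emb(n,K_m^{(r)},\s)=O\big(n^{m-Q_h(\s)/S}\big)$ for any positive
integers $s_1,\dots,s_{r-1}$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $r=1$, then $Q_h(\s)\le1$ and \eqref{equ:base} applies.
Let $r\ge2$. Deleting a vertex of $K_m^{(r)}$ leaves $K_{m-1}^{(r)}$, which has no edges if $h=0$, and the link
of a vertex is $K_{m-1}^{(r-1)}$. So both estimates assumed in Lemma \ref{lem:holder} hold with
$\alpha=Q_{h-1}(\s)/S$ and $\beta=Q_h(\s')/S$. We have $\beta\le1$, since
$$Q_h(\s')\le\prod_{i=1}^{r-2}(1+\theta_i+\theta_i^2+\cdots)=s_1\cdots s_{r-2}.$$
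The result now follows from the identity $\theta_{r-1}Q_{h-1}(\s)+Q_h(\s')=Q_h(\s)$.
\end{proof}

We can now compare the upper and lower bounds.

\begin{proof}[Proof of Theorem \ref{thm:asym}]
It is enough to prove both inequalities up to constant factors with $\xi/2$ in place of $\xi$.
Suppose first that $s=\min_is_i\ge C$. Then $1-h/C\le(1-1/s)^h\le\theta^h\le1$. For large $C$, the
inequalities follow from Theorem \ref{thm:lower} with $j=0$ and from Theorem \ref{thm:upper}.

Now suppose that $r\ge C$. Since multinomial coefficients of degree $h$ are at most $h!$, and
$\binom mr\le m^h/h!$, we have
$$Q_h(\s)\ge\frac{(\theta_1+\dots+\theta_{r-1})^h}{h!}=\frac{\theta^h(r-1)^h}{h!}
\ge\theta^h\left(\frac{r-1}{r+h}\right)^h\binom mr.$$
For large $C$ this is at least $(\theta^h-\xi/2)\binom mr$, so Lemma \ref{lem:clique} gives the upper bound.

For the lower bound, let $X$ be the number of coordinates equal to $1$ in a uniformly random element of
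$[s_1]\times\dots\times[s_{r-1}]$. Its mean is $\mu=(r-1)(1-\theta)$ and its variance is at most $r$.
Take $j=\max\{0,\lceil\mu-r^{2/3}\rceil\}$, so that $0\le j\le r-1$. By Chebyshev's inequality,
$$S_j/S=\pr[X\ge j]\ge1-r^{-1/3}.$$
Also $j/m\ge\mu/m-r^{-1/3}\ge1-\theta-(h+1)/r-r^{-1/3}$, and therefore
$$\binom{m-j}{r-j}\Big/\binom mr=\prod_{i=1}^h\left(1-\frac j{r+i}\right)\le\left(1-\frac jm\right)^h
\le\left(\theta+\frac{h+1}r+r^{-1/3}\right)^h.$$
As $0\le\theta\le1$, these two estimates give $\binom{m-j}{r-j}/S_j\le(\theta^h+\xi/2)\binom mr/S$ once $C$ is
large in terms of $h$ and $\xi$. Theorem \ref{thm:lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
For $\s=(1,\dots,1,s)$ we have $S_{r-2}=s$, so the lower bound is Theorem \ref{thm:lower} with $j=r-2$.
In a $K_{\s,t}$-free $r$-graph, the pairs that extend a fixed $(r-2)$-set to an edge form a $K_{s,t}$-free
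graph. Every copy of $K_m^{(r)}$ consists of an $(r-2)$-set and a copy of $K_{m-r+2}$ in the corresponding
graph. Applying \eqref{equ:AS} to each of these at most $n^{r-2}$ graphs gives the upper bound.
\end{proof}

\noindent{\bf Remark.} Let $H$ be the $r$-graph with three edges on $r+1$ vertices, and let all $s_i\ge2$.
Then \eqref{equ:MYZ} is tight. For $r=2$ this is \eqref{equ:AS} for triangles. For $r\ge3$ some vertex lies in
all three edges, and its link is the $(r-1)$-graph of the same kind. Induction and Lemma \ref{lem:holder}, with
$\alpha=0$ and $\beta=3/S$, give $ex(n,H,K_{\s,t})=O(n^{r+1-3/S})$.
So four edges are needed in Theorem \ref{thm:never}.

\section{Concluding remarks}
Theorem \ref{thm:asym} is asymptotic in $r$ or in the part sizes. We have not found the exact exponent for any
fixed $m>r\ge3$ when all $s_i\ge2$. In the smallest case, for large $t$ and some $\delta>0$,
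$$\Omega(n^{3+\delta})\le ex(n,K_4^{(3)},K^{(3)}_{2,2,t})\le O(n^{25/8}).$$
The lower bound is Theorem \ref{thm:never}. The upper bound is Lemma \ref{lem:holder} with $\alpha=1/4$, from
Erd\H{o}s's bound, and $\beta=3/4$, from \eqref{equ:AS}.

It would be good to have a description of the hypergraphs $H$ for which \eqref{equ:MYZ} is tight when all $s_i$
are large. In particular, is it tight for every $3$-graph that does not contain $K_4^{(3)}$?

Finally, our constructions exploit dependencies among the edges of $H$, so they gain nothing when $H$ is a single
edge. They do not address the remaining cases of Mubayi's conjecture, in which $t$ is small.

\end{document}
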